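# Exact simulation of diffusions with state-dependent switching: the Dini threshold and perfect sampling of the invariant measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much regularity is needed to simulate an elliptic diffusion exactly from finitely many evaluations of its coefficients. In dimension at least two, exact simulation is possible if and only if the modulus of continuity of the diffusion matrix satisfies Dini's condition. Our sampler needs no derivatives, global bounds or uniform ellipticity. It allows a measurable drift and measurable state-dependent switching rates. For bounded coefficients with a uniformly elliptic Hölder diffusion matrix, its expected cost is polynomial in the dimension. Under a Lyapunov condition and a moment condition, we also sample the invariant measure exactly with finite expected cost. The main tool is a parametrix expansion whose terms are all nonnegative.

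## 1. Introduction

Let $D\subset\mathbb R^d$ be a domain and $\mathcal S$ a finite set. A regime-switching diffusion $Z=(X,\Lambda)$ on $D\times\mathcal S$ has generator

$$
\mathcal Lf(x,i)=L_if(x,i)+\sum_{j\ne i}q_{ij}(x)\big(f(x,j)-f(x,i)\big),\qquad
L_i=\tfrac12\operatorname{tr}\big(a(\cdot,i)\nabla^2\big)+b(\cdot,i)\cdot\nabla .
$$

Throughout, $a$ is continuous and positive definite, while $b$ and the rates $q_{ij}\ge0$ are Borel and locally bounded. Put $q_i=\sum_{j\ne i}q_{ij}$. The martingale problem for each $L_i$ is well posed up to the explosion time from $D$ [16, 17], and $Z$ is obtained by concatenating these diffusions. Ordinary diffusions are the case $|\mathcal S|=1$.

The basic computational problems are to sample $Z$ and to sample its invariant measure. We solve both without discretization error.

### 1.1 Previous results

For state-dependent switching, Yin, Mao, Yuan and Cao [2] proved weak convergence of a discretization. Shao [1] proved that the Euler–Maruyama scheme has $L^1$ order $1/2$ for additive noise and Lipschitz rates. He also studied the invariant measure through a spectral condition for birth–death switching. Peralta [3] gives pathwise rates for more general hybrid systems. Approximation of invariant measures under state-independent switching is treated in [4]. All these methods are biased.

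Exact simulation of diffusions begins with Beskos and Roberts [5]. Their method requires a reduction to constant noise and gradient drift. It is applied to inference under state-independent switching in [6]. Dimension bounds for the diffusions used in log-concave sampling appear in [7].

Blanchet and Zhang [8] gave the first general multivariate exact sampler, with infinite expected running time. The best general result we know is due to Blanchet, Jin and Liu [9]. They obtain finite expected cost for uniformly elliptic diffusions whose coefficients are globally bounded and have bounded continuous derivatives through some order $k\ge1$. They also treat time-dependent coefficients and bridges, which we do not consider.

### 1.2 The model

A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that is $C^1$ on $(0,\infty)$, with $\omega(0)=0$ and $\omega(1)=1$. Concavity gives

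$$
\omega(h)\ge h\ \ (h\le1),\qquad \omega(ch)\le\max(1,c)\,\omega(h),\qquad 0\le h\omega'(h)\le\omega(h).
$$

The modulus is *Dini* if $\Omega(h):=\int_0^h\omega(u)\,du/u$ is finite.

An *algorithm* uses a random seed and queries the coefficients at adaptively chosen points. Its queries, its decision to stop and its output are measurable functions of the seed and the previous answers. It is *exact* if it halts almost surely and its output has the required law. Its *cost* is the number of queries.

Our algorithms use $O(d^3+|\mathcal S|)$ further operations per query. These are real arithmetic operations, uniform random draws, and evaluations of elementary functions and of $\omega,\omega',\Omega,\Omega^{-1}$.

### 1.3 Results

Let $\mathcal A_\omega$ be the class of diffusion matrices on $\mathbb R^d$ with $I\le a\le2I$ and $\|a(x)-a(y)\|\le\omega(|x-y|)$. Here $\|\cdot\|$ is the operator norm.

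**Theorem 1 (the threshold).** *Let $d\ge2$, and let $X$ be the driftless diffusion with matrix $a$, started at $0$.*

*(a) If $\omega$ is Dini, one algorithm samples $X_1$ exactly for every $a\in\mathcal A_\omega$. Its cost has an exponential moment that is bounded uniformly in $a$.*

*(b) If $\omega$ is not Dini, no algorithm samples $X_1$ exactly for every $a\in\mathcal A_\omega$, even with infinite expected cost. This remains true if only $C^\infty$ members of $\mathcal A_\omega$ are considered and a query returns all derivatives at the point.*

Part (a) is a special case of a theorem with purely local hypotheses. We record the a priori bounds in one function. For a fixed regime, suppressed from the notation, write $|z|_y=|a(y)^{-1/2}z|$.

**Definition.** A function $\ell:D\times\mathcal S\to(0,\infty)$ is an *$\omega$-scale* if the following holds in every regime $i$. Whenever $y\in D$ and $\rho:=|x-y|_y/\ell(y)\le1$, we have $x\in D$ and

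- **(S1)** $\|a(y)^{-1/2}a(x)a(y)^{-1/2}-I\|\le\omega(\rho)/d$;
- **(S2)** $\ell(y)\,|b(x)|_y\le1$;
- **(S3)** $|\ell(x)-\ell(y)|\le|x-y|_y$;
- **(S4)** $\ell(y)^2q_i(y)\le d$.

If $a$ is locally Dini continuous, a scale exists for some Dini modulus (Lemma 10). From now on, a query also returns $\ell$ and reports whether the point lies in $D$.

**Theorem 2 (exact simulation).** *Let $\omega$ be Dini, let $\ell$ be an $\omega$-scale, and suppose $Z$ does not explode. For any initial state and any $0<t_1<\dots<t_m=T$, the algorithm of Section 3 samples*

$$\big(X_{t_1},\dots,X_{t_m},(\Lambda_t)_{t\le T}\big)$$

*exactly. Its cost $N$ satisfies*

$$
\mathbb EN\le 289\,m+C_\omega\, d\;\mathbb E\int_0^T\ell(Z_t)^{-2}\,dt .
$$

*If $\ell\ge\ell_0>0$, then $\mathbb Ee^{c_*N}\le\exp(m+C_\omega dT\ell_0^{-2})$. The constant $c_*>0$ is absolute, and $C_\omega$ depends only on $\omega$.*

**Corollary 3.** *Let $D=\mathbb R^d$ and $0<\gamma\le1$.*

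*(a) Suppose $\underline aI\le a\le\overline aI$, the $\gamma$-Hölder constant of $a$ is at most $C_a$, $|b|\le\overline b$ and $q_i\le\overline q$. Then*

$$
\mathbb EN\le289\,m+C_\gamma T\Big(d\,\overline a\,(dC_a/\underline a)^{2/\gamma}+d\,\overline b^{\,2}/\underline a+\overline q\Big).
$$

*For Lipschitz $a$ and fixed bounds, this is $O(m+d^3T)$.*

*(b) Suppose $\|a\|$ and $\langle x,b\rangle$ are at most $C(1+|x|^2)$. Suppose also that $\|a^{-1}\|$, $|b|$, $q_i$ and the $\gamma$-Hölder constant of $a$ on the unit ball about $x$ grow at most polynomially. Then $\mathbb EN<\infty$.*

For the invariant measure, take $D=\mathbb R^d$ and assume the following.

- **(L)** There are a closed ball $K$, a number $k_0>0$ and a $C^2$ function $U\ge1$ tending to infinity, such that $\mathcal LU\le-1+k$, where $k=k_0\mathbf 1_K$.
- **(I)** There are $q_*>0$ and a strongly connected directed graph on $\mathcal S$ such that, for each edge $(i,j)$, we have $q_{ij}\ge q_*$ on some ball $B_{ij}$.

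Enlarging $K$, we assume that it contains every $B_{ij}$. Define

$$
\hat b=b+a\nabla\log U,\qquad \hat q_{ij}(x)=q_{ij}(x)\frac{U(x,j)}{U(x,i)},\qquad \hat k=k-\frac{\mathcal LU}{U}\ \ge\ \frac1U .
$$

**Theorem 4 (perfect sampling).** *Assume (L) and (I). Let $\ell$ be a scale for a Dini modulus that also satisfies (S2) for $\hat b$ and $\ell^2(q_i+k+\hat q_i+\hat k)\le d$. Then $Z$ has a unique invariant probability measure $\mu$. If $\int U\ell^{-2}\,d\mu<\infty$, then $\mu$ can be sampled exactly with finite expected cost.*

This algorithm is given the data in (L) and (I), including the first two derivatives of $U$. It is also given upper bounds for $\|a\|$, $\|a^{-1}\|$, $1/\ell$ and $U$ on $K$.

**Corollary 5.** *Let $a$ be bounded and uniformly elliptic, with modulus of continuity at most a multiple of a Dini modulus. Let $b$ have linear growth, and let the rates be bounded and satisfy (I). Suppose there are $\alpha_i\in\mathbb R$, $w_i>0$ and $c>0$ such that, for all large $|x|$,*

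$$
2\langle x,b(x,i)\rangle\le\alpha_i|x|^2+C|x|,\qquad
\sum_{j\ne i}q_{ij}(x)(w_j-w_i)+\alpha_iw_i\le-c. \tag{1}
$$

*Then the invariant measure can be sampled exactly with finite expected cost.*

Some regimes may be unstable here, and no reversibility is assumed. Condition (1) contains the spectral condition of [1]; see Section 6.

To our knowledge, the following are new even without switching:

- the threshold in Theorem 1;
- finite expected cost for general multivariate diffusions with nondifferentiable or unbounded coefficients;
- polynomial dependence on $d$ for general multiplicative noise;
- Theorem 4.

Our numerical constants are very large and have not been optimized. We make no claim of practical efficiency.

### 1.4 Method

Levi's parametrix expands the transition density around a Gaussian with frozen coefficients. Its terms are signed, so it yields unbiased estimators with signed weights [10]. We replace the Gaussian by a compactly supported *subsolution*. Every term then becomes nonnegative, and the series can be sampled by rejection. A fast state-dependent clock localizes the construction and produces the switches by thinning [12].

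We identify the series by applying Itô's formula to a kernel frozen at its endpoint, as in Bass and Perkins [11]. The lower bound uses radial operators of Gilbarg–Serrin type [13]. Theorem 4 combines retrospective regeneration [14], the multigamma sampler [15] and a Doob transform.

## 2. A parametrix with nonnegative terms

In this section the regime is fixed. We write $L$ for its generator, $X$ for its diffusion and $\zeta$ for the explosion time.

### 2.1 The clock

Put $A=10^4$. By Dini's condition, we can choose $\delta\in(0,1)$ so small that $\eta(\tau):=\omega(\sqrt{\delta\tau})$ satisfies

$$
J:=\eta(1)+\int_0^1\eta(\tau)\frac{d\tau}\tau=\omega(\sqrt\delta)+2\Omega(\sqrt\delta)\le10^{-9}.
$$

Define

$$
H=\delta\ell^2/d,\qquad V=A/H,\qquad \mathcal V_t=\int_0^{t\wedge\zeta}V(X_s)\,ds .
$$

The functions $H$ and $V$ are continuous by (S3). The clock *rings* at the time $\sigma$ when $\mathcal V$ reaches an independent standard exponential variable.

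**Lemma 6.** *Almost surely $\mathcal V_\zeta=\infty$, and hence $\sigma<\zeta$.*

*Proof.* Start at $y$ and stop when $|X-y|_y=\ell(y)/2$. Until then, (S1)–(S3) give $L|\cdot-y|_y^2\le d+3\le4d$ and $V\ge\frac49V(y)$. By Dynkin's formula, the passage lasts longer than $\ell(y)^2/(32d)$ with probability at least $1/2$. In that case it adds at least $A/(72\delta)\ge1$ to $\mathcal V$.

Restart from the exit point and repeat. If some passage never ends, then $\mathcal V_\infty=\infty$. Otherwise there are infinitely many passages before $\zeta$, and the conditional Borel–Cantelli lemma applies. ∎

We will propose time increments from the probability densities

$$
\kappa(\tau)=\frac{A}{2(1+A\tau)^2}+\frac{\eta(\tau\wedge1)}{2J\,\tau(\tau\vee1)},\qquad
\kappa_x(s)=\frac1{H(x)}\,\kappa\Big(\frac s{H(x)}\Big).
$$

The function $\kappa$ is nonincreasing and $\tau^2\kappa(\tau)$ is nondecreasing. Consequently

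$$
\kappa_y\le\max\Big(\frac{H(x)}{H(y)},\frac{H(y)}{H(x)}\Big)\kappa_x,\qquad
\kappa_x(s)\kappa_x(t-s)\le4\kappa_x(t)\big(\kappa_x(s)+\kappa_x(t-s)\big). \tag{2}
$$

The second inequality holds because $s$ or $t-s$ is at least $t/2$.

We will propose positions from the Gaussian density $\phi(s,x,\cdot)$ with mean $x$ and covariance $(1-\frac3{4d})^{-1}s\,a(x)$.

### 2.2 The subsolution

For $s>0$, $x\in\mathbb R^d$ and $y\in D$, put

$$
\tau=\frac s{H(y)},\qquad u=\frac{|x-y|_y^2}{s},\qquad v=\frac ud,\qquad \theta=24\,\eta(\tau)\,e^{v/4},
$$

$$
\Gamma=\frac{e^{-u/2}}{\sqrt{(2\pi s)^d\det a(y)}},\qquad
M(\tau)=(1-\tau)_+^2\exp\Big(-A\tau-200\int_0^\tau\eta(\tau')\frac{d\tau'}{\tau'}\Big).
$$

Define

$$
g(s,x,y)=M(\tau)\,\Gamma\,(1-\theta)_+^3,\qquad r(s,x,y)=\big(L_x-V(x)-\partial_s\big)g(s,x,y).
$$

For fixed $y$, the function $g$ is $C^{1,2}$ in $(s,x)$. Both $g$ and $r$ vanish outside $\Sigma=\{\tau<1,\ \theta<1\}$.

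**Lemma 7.** *On $\Sigma$ we have $|x-y|_y\le10^{-5}\ell(y)$ and $\frac12\le H(x)/H(y)\le2$. Moreover,*

$$
0\le g\le3\phi,\qquad g\,V(y)\le24\,\kappa_x(s)\phi,\qquad 0\le r\le\tfrac1{100}\,\kappa_x(s)\phi. \tag{3}
$$

*The values of $g$ and $r$ can be computed from queries at $x$ and $y$.*

*Proof.* We work on $\Sigma$ and write $\eta=\eta(\tau)$.

*Step 1: localization.* Let $\rho=|x-y|_y/\ell(y)$, so that $\rho^2=\delta\tau v$. Since $\sqrt{\delta\tau}\le\eta\le J$ and $v\le2e^{v/4}$, we have

$$\rho^2\le\eta\theta/12\le10^{-10}.$$

Thus (S1)–(S3) apply. By (S3), $|V(x)/V(y)-1|\le3\rho$. This gives the claim about $H$, and also

$$H(y)\,|V(x)-V(y)|\le3A\rho\le1. \tag{4}$$

*Step 2: the freezing errors.* Let $E=a(y)^{-1/2}a(x)a(y)^{-1/2}-I$ and $\xi=a(y)^{-1/2}(x-y)/\sqrt s$. Put

$$
e_1=\xi^{\mathsf T}E\xi,\qquad e_2=\operatorname{tr}E+2\,b(x)^{\mathsf T}a(y)^{-1}(x-y).
$$

By (S1) and (S2), $|e_1|\le v\,\omega(\rho)$ and $|e_2|\le3\omega(\rho)$. We also have $\omega(\rho)\le\max(1,\sqrt v)\,\eta$ and $(v+3)\max(1,\sqrt v)\le6e^{v/4}$. Hence $(v+3)\omega(\rho)\le\theta/4$, and so

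$$
|e_1|+|e_2|\le\theta/4,\qquad |e_1|\le u,\qquad \|E\|\le\frac1{12d}. \tag{5}
$$

*Step 3: differentiation.* Put $\lambda=1/(4d)$, $\beta=\tau\eta'(\tau)/\eta\in[0,\frac12]$, and

$$F=(1-\theta)^3,\qquad F_1=3\theta(1-\theta)^2,\qquad F_2=6\theta^2(1-\theta).$$

For any $C^2$ function $h$ of $u$,

$$sL_xh(u)=2(u+e_1)h''+(d+e_2)h'.$$

For $h=e^{-u/2}F$, with $\tau$ fixed,

$$
h'=-e^{-u/2}\big(\tfrac12F+\lambda F_1\big),\qquad
h''=e^{-u/2}\big(\tfrac14F+\lambda(1-\lambda)F_1+\lambda^2F_2\big).
$$

With $x$ and $y$ fixed, $s\,\partial_s(\Gamma F)=\Gamma\big[\frac12(u-d)F-(\beta-\lambda u)F_1\big]$. Therefore $s(L_x-\partial_s)(\Gamma F)=\Gamma\Delta$, where

$$
\Delta=\frac{e_1-e_2}2F+\Big[(1-2\lambda)\frac v4-\frac14+\beta+2\lambda(1-\lambda)e_1-\lambda e_2\Big]F_1+2\lambda^2(u+e_1)F_2 .
$$

Differentiating $M$ as well gives

$$
r=\frac{M\,\Gamma}{H(y)}\left[\frac{\Delta+200\,\eta F}{\tau}+F\Big(\frac2{1-\tau}+H(y)\big(V(y)-V(x)\big)\Big)\right]. \tag{6}
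$$

This formula contains no derivative of $a$, $b$ or $\ell$.

*Step 4: positivity.* By (5), the first term of $\Delta$ has absolute value at most $\theta F/8\le F_1/24$. The terms with $e_1,e_2$ inside the bracket contribute at most $1/8$ in absolute value. The last term of $\Delta$ is nonnegative. Hence

$$\Delta\ge F_1(v-4)/8.$$

This is nonnegative if $v\ge4$. If $v<4$, then $\theta\le66\eta\le\frac12$, so $F_1\le6\theta F$ and $\Delta\ge-3\theta F\ge-200\eta F$. Together with (4) and (6), this proves $r\ge0$.

*Step 5: upper bounds.* Using $F_1\le3\theta$, $F_2\le\frac32\theta$ and $1+v\le5e^{v/12}$, we get

$$\Delta\le\tfrac54\theta(1+v)\le150\,\eta\,e^{v/3}.$$

It follows that

$$
g\le e^{-A\tau}\Gamma,\qquad r\le\frac{\Gamma e^{v/3}}{H(y)}\Big(350\,\frac\eta\tau+3e^{-A\tau}\Big).
$$

By (5), $\det a(x)\le e^{1/12}\det a(y)$ and $|x-y|_y^2\ge(1-\frac1{12d})|x-y|_x^2$. Also $(1-\frac2{3d})(1-\frac1{12d})\ge1-\frac3{4d}$. Therefore

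$$
\Gamma e^{v/3}\le e^{1/24}\Big(1-\frac3{4d}\Big)^{-d/2}\phi\le3\phi .
$$

Finally, on $\Sigma$ we have $Ae^{-A\tau}\le4\kappa(\tau)$, $\eta/\tau\le2J\kappa(\tau)$ and $\kappa_y\le2\kappa_x$. These give (3), because $6(700J+12/A)<1/100$. ∎

### 2.3 The expansion

Write $g_sf(x)=\int g(s,x,y)f(y)\,dy$, and similarly for $r$. For two families of kernels, write $(g*r)_t=\int_0^tg_sr_{t-s}\,ds$. Let

$$p_tf(x)=\mathbb E_x\big[e^{-\mathcal V_t}f(X_t);\ t<\zeta\big].$$

**Proposition 8.** *For every $t>0$, $\ p_t=\sum_{n\ge0}(g*r^{*n})_t$.*

*Proof.* For fixed $y$, the function $g(s,\cdot,y)$ is supported in a compact subset of $D$ that does not depend on $s$. Itô's formula gives, for $0<\varepsilon<t$,

$$
\mathbb E_x\big[e^{-\mathcal V_{t-\varepsilon}}g(\varepsilon,X_{t-\varepsilon},y)\big]
=g(t,x,y)+\mathbb E_x\int_0^{t-\varepsilon}e^{-\mathcal V_s}r(t-s,X_s,y)\,ds,
$$

where all integrands are zero after $\zeta$. Integrate against $f\in C_c(D)$ with $0\le f\le1$, using Tonelli's theorem.

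By (3), $g_\varepsilon f\le3$. Moreover $g_\varepsilon f(z_\varepsilon)\to f(z)$ whenever $z_\varepsilon\to z\in D$. To see this, substitute $y=z_\varepsilon+\sqrt\varepsilon\,y'$. Then $M\to1$, $\theta\to0$ and $a(y)\to a(z)$, and the bound $g\le3\phi$ provides domination.

Let $\varepsilon\downarrow0$. On the left use bounded convergence and Lemma 6, and on the right use monotone convergence. We obtain $p=g+p*r$. By iteration, it remains to show that $(p*r^{*n})_tf\to0$.

By (2), $\int_0^t\kappa_x(s)\kappa_x(t-s)\,ds\le8\kappa_x(t)$. Lemma 7 and induction therefore give

$$(r^{*n})_tf(x)\le6^{-n}\kappa_x(t)\qquad(n\ge1),$$

since each step contributes a factor of at most $2\cdot8/100<1/6$.

The left side vanishes unless $H(x)$ is within a factor $2^n$ of a value of $H$ on the support of $f$. In that case (2) gives $\kappa_x\le C_f2^n\kappa$. Since $p_s1\le1$, we conclude that $(p*r^{*n})_tf\le C_f3^{-n}\to0$. ∎

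## 3. The sampler

We first sample one regime up to its first ring or a given deadline. A *state* is a pair $(t,x)$, where $t\in[0,\infty]$ is the remaining time. With the convention $\kappa_x(\infty)=0$, put

$$\psi(t,x)=V(x)+\kappa_x(t)\quad(t>0),\qquad\psi(0,x)=1.$$

A **proposal** from $(t,x)$ is made as follows.

1. Draw $s'\sim\kappa_x$. Set $s$ equal to $s'$, $t-s'$ or $t$, each with probability $1/3$.
2. Fail unless $0<s\le t$ and $s<\infty$.
3. Draw $y\sim\phi(s,x,\cdot)$ and query it. Fail if $y\notin D$; otherwise propose the state $(t-s,y)$.

With respect to $(ds+\delta_t(ds))\,dy$, the pair $(s,y)$ has density $\varpi\phi$, where

$$\varpi(s)=\tfrac13\big(\kappa_x(s)+\kappa_x(t-s)\big)\quad(s<t),\qquad\varpi(t)=\tfrac13.$$

There is no atom if $t=\infty$.

A **trial** consists of the following steps.

1. Draw $n\ge0$ with probability $2^{-n-1}$.
2. Make $n+1$ successive proposals, each from the current state $(t,x)$. Accept the first proposal, and each later one, with the respective probabilities
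$$
\frac{g(s,x,y)\,\psi(t-s,y)}{72\,\varpi\phi}
\qquad\text{and}\qquad
\frac{2\,r(s,x,y)\,\psi(t-s,y)}{\psi(t,x)\,\varpi\phi}. \tag{7}
$$
The trial fails as soon as a proposal fails or is rejected.
3. Let $(t',y)$ be the final state. If $t'=0$, succeed. Otherwise succeed with probability $V(y)/\psi(t',y)$.

The routine $\mathrm{STEP}(t,x)$ repeats independent trials from $(t,x)$ until one succeeds. It returns the elapsed time and the final position of that trial.

**Proposition 9.** *For $0<t\le\infty$, the output of $\mathrm{STEP}(t,x)$ has the law of $(\sigma\wedge t,X_{\sigma\wedge t})$ under $\mathbb P_x$. Each trial succeeds with probability exactly $1/144$. The cost $N_0$ satisfies $\mathbb EN_0\le288$ and $\mathbb Ee^{2c_*N_0}\le2$, for an absolute constant $c_*>0$.*

*Proof.* We first check that the numbers in (7) lie in $[0,1]$. For $s=t$ this is immediate from (3). For $s<t$, Lemma 7 and (2) give

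$$
g\,\psi(t-s,y)\le\big(24\kappa_x(s)+6\kappa_x(t-s)\big)\phi\le72\,\varpi\phi,
$$

$$
2r\,\psi(t-s,y)\le\tfrac4{100}\,\kappa_x(s)\big(V(x)+\kappa_x(t-s)\big)\phi\le\tfrac{48}{100}\,\psi(t,x)\,\varpi\phi .
$$

Along a successful trial, the factors $\psi$ telescope and the powers of $2$ cancel. The sequence $(s_0,y_0),\dots,(s_n,y_n)$ therefore has density

$$
\frac1{144}\,g(s_0,x,y_0)\prod_{j=1}^nr(s_j,y_{j-1},y_j)\times
\begin{cases}V(y_n),&\sum_js_j<t,\\ 1,&\sum_js_j=t.\end{cases} \tag{8}
$$

Only the last increment can use the atom, because every proposal from remaining time $0$ fails.

Sum over $n$ and integrate out the intermediate variables. By Proposition 8, a trial succeeds with output $(s,y)$ according to the measure

$$
\tfrac1{144}\big[\mathbf 1_{s<t}\,p_s(x,dy)V(y)\,ds+p_t(x,dy)\,\delta_t(ds)\big].
$$

The bracket is the law of $(\sigma\wedge t,X_{\sigma\wedge t})$, which has mass one by Lemma 6. This proves the first two claims.

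A trial makes at most $n+1$ queries, and $\mathbb E(n+1)=2$. Wald's identity gives $\mathbb EN_0\le288$. The trials are independent, their success probability is fixed, and their costs are dominated by a fixed geometric law. Hence $\mathbb Ee^{cN_0}\to1$ as $c\downarrow0$, uniformly in all the data. ∎

**Proof of Theorem 2.** By (S4), $q_i\le V(\cdot,i)$. We may therefore construct $Z$ as follows. Let a clock ring at rate $V(Z_t)$. At a ring in state $(y,i)$, switch to $j$ with probability $q_{ij}(y)/V(y,i)$, and otherwise stay in regime $i$. Conditionally on the diffusion path within a regime, this is thinning of a Poisson process, so the switching rates are correct.

The algorithm calls STEP in the current regime, with $t$ equal to the time remaining until the next $t_j$. If STEP returns a ring, it makes the switching decision. Otherwise it records $X_{t_j}$. It then calls STEP again. Proposition 9 and the strong Markov property show that the output has the required law.

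The number of calls is $m+R$, where $R$ counts the rings before $T$. Since $Z$ does not explode, $\int_0^TV(Z_t)\,dt$ is almost surely finite, and hence so is $R$. Also $\mathbb ER=\mathbb E\int_0^TV(Z_t)\,dt$. Counting the initial query, we get

$$\mathbb EN\le1+288(m+\mathbb ER).$$

This is the stated bound, with $C_\omega=288A/\delta$.

Let $N_j$ be the cost of the $j$th call. The products $\prod_{j\le n}\frac12e^{2c_*N_j}$ form a supermartingale. Optional stopping and the Cauchy–Schwarz inequality give

$$\mathbb Ee^{c_*(N-1)}\le\big(\mathbb E\,2^{m+R}\big)^{1/2}.$$

If $\ell\ge\ell_0$, then $R$ is dominated by a Poisson variable of mean $AdT/(\delta\ell_0^2)$. Since $e^{c_*}\le\sqrt2$, the exponential bound follows. ∎

## 4. Constructing scales

**Lemma 10.** *Suppose that, on each compact subset of $D$, the modulus of continuity of $a$ is at most a multiple of a Dini modulus. Then an $\omega$-scale exists for some Dini modulus $\omega$.*

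*Proof.* Let $\omega_n$ be these bounds along a compact exhaustion of $D$. Choose $c_{nj}>0$ so small that

$$\tilde\omega=\sum_{n,j}\min(\omega_n,c_{nj})$$

converges uniformly and has finite Dini integral. This function is concave, and $\omega_n=o(\tilde\omega)$ at $0$ for every $n$. Its average $h^{-1}\int_0^h\tilde\omega$ lies between $\tilde\omega(h)/2$ and $\tilde\omega(h)$. After normalization, this average is a Dini modulus $\omega$.

In each regime there is therefore a function $\ell_0\le1$, locally bounded away from zero, that meets every requirement except possibly (S3). We may also require $a(x)\ge a(y)/4$ when $|x-y|_y\le\ell_0(y)$. These properties persist when $\ell_0$ is decreased.

Let $\operatorname{dist}$ be the Riemannian distance on $D$ for the metric $a^{-1}$, and put

$$\ell(x)=\inf_z\big\{\ell_0(z)+\tfrac12\operatorname{dist}(x,z)\big\}.$$

Then $0<\ell\le\ell_0$. If $|x-y|_y\le\ell(y)$, then $|\ell(x)-\ell(y)|\le\frac12\operatorname{dist}(x,y)\le|x-y|_y$, which is (S3). ∎

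**Proof of Theorem 1(a) and Corollary 3.** Suppose $\underline aI\le a\le\overline aI$ and $\|a(x)-a(y)\|\le C_a\omega(|x-y|)$. Choose $\ell_0$ and define $\omega_0$ so that

$$
dC_a\,\omega(\overline a^{1/2}\ell_0)\le\underline a,\qquad
\omega_0(h)=\frac{\omega(\overline a^{1/2}\ell_0h)}{\omega(\overline a^{1/2}\ell_0)}. \tag{9}
$$

Then $\omega_0$ is a Dini modulus, and (S1) holds for $\omega_0$ and every $\ell\le\ell_0$. Taking $\ell\equiv\ell_0$ in Theorem 2 proves Theorem 1(a).

If $\omega(h)=h^\gamma$, then $\omega_0=\omega$. Corollary 3(a) follows from the constant scale given by

$$\ell^{-2}=\overline a\,(dC_a/\underline a)^{2/\gamma}+\overline b^{\,2}/\underline a+\overline q/d.$$

For Corollary 3(b), take $\ell(x)=c(1+|x|)^{-n}$, with $n$ large and then $c$ small. The balls in the definition then have Euclidean radius at most $1/2$, and the polynomial bounds give (S1)–(S4). For each $p\ge1$ we have $\mathcal L(1+|x|^2)^p\le C_p(1+|x|^2)^p$. So $Z$ does not explode, all its moments are bounded on $[0,T]$, and Theorem 2 applies. ∎

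## 5. Dini's condition is necessary

We prove Theorem 1(b). Around any point $y$, we construct many disjoint perturbations of Brownian motion, each of which makes the density near $y$ very small. An algorithm that stops early cannot inspect them all.

**The perturbations.** Fix a nonzero $\chi\in C_c^\infty((\frac12,1))$ with $0\le\chi\le1$. For a finite set $\mathcal J\subset\mathbb N$ and $y\in\mathbb R^d$, put

$$
\chi_{\mathcal J}(\rho)=c\sum_{j\in\mathcal J}\omega(2^{-j})\chi(2^j\rho),\qquad
a_{y,\mathcal J}(x)=I+\chi_{\mathcal J}(|x-y|)\Big(I-\frac{(x-y)(x-y)^{\mathsf T}}{|x-y|^2}\Big).
$$

This matrix field is smooth. At distance $\rho$ from $y$, it differs from $I$ by at most $2c\,\omega(\rho)$, and its derivative is at most $Cc\,\omega(\rho)/\rho$.

Let $h=|x-x'|$. If $|x-y|\le2h$, the first bound gives

$$\|a_{y,\mathcal J}(x)-a_{y,\mathcal J}(x')\|\le12c\,\omega(h).$$

Otherwise the segment $[x,x']$ stays at distance at least $h$ from $y$, and the second bound gives $Cc\,\omega(h)$. Thus $a_{y,\mathcal J}\in\mathcal A_\omega$ for a small $c>0$ independent of $y$ and $\mathcal J$.

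**Their effect on the law.** Under $a_{y,\mathcal J}$, the distance $R_t=|X_t-y|$ is a diffusion on $(0,\infty)$ with generator

$$\tfrac12\partial_\rho^2+\frac{(d-1)(1+\chi_{\mathcal J}(\rho))}{2\rho}\,\partial_\rho .$$

It does not hit $0$, because $d\ge2$. Its speed measure

$$
\mathfrak m(d\rho)=\rho^{d-1}\exp\Big(-(d-1)\int_\rho^\infty\chi_{\mathcal J}(u)\frac{du}u\Big)d\rho
$$

is invariant, and $\mathfrak m([1,2])\ge1$.

Coupling two copies when they meet shows that $\mathbb P_\rho(R_1\le\varepsilon)$ is nonincreasing in $\rho$. Hence, for $X_0=0$, $|y|\ge2$ and $\varepsilon<2^{-1-\max\mathcal J}$,

$$
\mathbb P(|X_1-y|\le\varepsilon)\le\int_1^2\mathbb P_\rho(R_1\le\varepsilon)\,\mathfrak m(d\rho)
\le\mathfrak m((0,\varepsilon])
\le\varepsilon^d\exp\Big(-c'\sum_{j\in\mathcal J}\omega(2^{-j})\Big). \tag{10}
$$

Here $c'=c\int\chi(u)\,du/u>0$.

**The contradiction.** Suppose an exact algorithm exists. Run it on $a\equiv I$, and let $Y$ be its output and $N$ its cost. Fix a unit cube $\mathcal C\subset\{|y|\ge2\}$. Since $Y$ is Gaussian and $N<\infty$ almost surely, there is $n\ge1$ with

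$$\mathbb P(Y\in\mathcal C,\ N\le n)>0. \tag{11}$$

As $\omega$ is not Dini, $\sum_j\omega(2^{-j})=\infty$. Given $B>0$, choose disjoint finite sets $\mathcal J_1,\dots,\mathcal J_{2n}$, each satisfying $c'\sum_{j\in\mathcal J_l}\omega(2^{-j})\ge B$. Choose $\varepsilon$ so small that (10) holds for all of them.

Fix $y\in\mathcal C$. The $2n$ functions $a_{y,\mathcal J_l}-I$ have disjoint supports. On $\{N\le n\}$, at least $n$ of these supports contain no query point. For each such $l$, the run on $a_{y,\mathcal J_l}$ with the same seed receives the same answers, derivatives included. It therefore also returns $Y$.

Sum over $l$, and use exactness together with (10). This gives

$$
n\,\mathbb P(|Y-y|\le\varepsilon,\ N\le n)\le2n\,e^{-B}\varepsilon^d .
$$

Now cover $\mathcal C$ by at most $C_d\varepsilon^{-d}$ such balls. The probability in (11) is then at most $2C_de^{-B}$. Since $B$ is arbitrary, this is a contradiction. ∎

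## 6. Perfect sampling of the invariant measure

**Proof of Theorem 4.** Condition (L) prevents explosion. Place *marks* along the path at rate $k(X_t)$, and define

$$
P^k_tf(z)=\mathbb E_z\Big[e^{-\int_0^tk(X_s)ds}f(Z_t)\Big],\qquad G=\int_0^\infty P_t^k\,dt .
$$

Since $(\mathcal L-k)U\le-1$, Itô's formula gives $G1\le U$. A mark therefore occurs almost surely. The state at the first mark has the Markov kernel $\Pi f=G(kf)$ on $K\times\mathcal S$.

To simulate $\Pi$, call $\mathrm{STEP}(\infty,\cdot)$ repeatedly. Label each ring "switch to $j$", "mark" or "null", with probabilities proportional to the rates $q_{ij}$, $k$ and $V-q_i-k$. Stop at the first mark. Apart from the query at $z$, the expected cost from $z$ is at most $288\,GV(z)$.

*Step 1: an observable regeneration.* Call a step *direct* if its successful trial had $n=0$. By (8), a direct step with a given label has density $g(s,x,y)$ times the rate of that label at $y$. The algorithm can compute this number.

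From the given bounds on $K$, choose $s_0,\rho_0>0$ such that $\tau\le\frac12$ and $v\le1$, in every regime, whenever

$$s\in[s_0,2s_0],\qquad x,y\in K,\qquad|x-y|\le4\rho_0.$$

On this set $g$ has an explicit positive lower bound. Take $\rho_0$ smaller than the radii of $K$ and of all the $B_{ij}$. Fix a regime $i_*$ and a ball $B_*\subset K$ of radius $\rho_0$.

For each $z=(x,i)\in K\times\mathcal S$, choose an *itinerary*. This is a sequence of labelled balls of radius $\rho_0$ in $K$ with the following properties.

- The first centre is within $2\rho_0$ of $x$, and consecutive centres are within $2\rho_0$ of each other.
- Each label but the last is either null or a switch along an edge from the current regime. A switch along $(j,j')$ occurs in a ball contained in $B_{jj'}$.
- The last label is a mark, made in $B_*$ in regime $i_*$.

By (I) and compactness, finitely many itineraries suffice. Let $n_0$ bound their lengths.

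A run *follows* its itinerary if all its steps are direct, have durations in $[s_0,2s_0]$, and have the prescribed balls and labels. The null rate is at least $V/2\ge k_0$ on $K$. So, for an itinerary of length $n$, the joint density $\mathfrak p$ of such a run is computable and is at least $c_1^n$, for an explicit $c_1>0$. Put

$$\varepsilon=\tfrac12\min(1,c_1s_0|B_*|)^{n_0}.$$

If the run follows its itinerary, declare a *regeneration* with probability $\varepsilon(s_0|B_*|)^{-n}/\mathfrak p$, which is at most $1$.

From every starting point, a regeneration has probability exactly $\varepsilon$. Given a regeneration, the final state has the uniform law $\nu_*$ on $B_*\times\{i_*\}$. Thus

$$\Pi(z,\cdot)=\varepsilon\nu_*+(1-\varepsilon)\Pi'(z,\cdot),$$

and $\Pi'$ is simulated by repeating the run from $z$ until no regeneration is declared.

It follows that $\Pi$ has the unique invariant probability measure

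$$\nu=\sum_{n\ge0}\varepsilon(1-\varepsilon)^n\,\nu_*(\Pi')^n .$$

We sample $\nu$ by applying $\Pi'$ a geometric number of times to a draw from $\nu_*$. The points at which $\Pi'$ is applied have mean occupation measure $\frac{1-\varepsilon}\varepsilon\nu$. By Wald's identity, the expected cost is at most

$$1+288\,\varepsilon^{-1}\,\nu GV. \tag{12}$$

*Step 2: the invariant measure.* Let $U_*$ be the given bound for $U$ on $K\times\mathcal S$. The measure $\tilde\mu=\nu G$ has mass in $[1/k_0,U_*]$, and $k\tilde\mu=\nu\Pi=\nu$. Hence, for all $t$,

$$
\tilde\mu=\tilde\mu P_t^k+\int_0^t(k\tilde\mu)P^k_{t-s}\,ds. \tag{13}
$$

Substitute (13), taken at time $s$, into its own integral, and repeat. The $n$th term produced is the distribution of $Z_t$ started from $\tilde\mu$, restricted to the event of exactly $n$ marks. Therefore $\tilde\mu\ge\tilde\mu P_t$, where $P_t$ is the semigroup of $Z$. The masses agree, so $\tilde\mu$ is invariant. Let $\mu$ be its normalization.

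Conversely, decomposing at the last mark shows that any invariant probability measure $\mu'$ satisfies (13). Letting $t\to\infty$ gives $\mu'=(k\mu')G$. So $k\mu'$ is $\Pi$-invariant, hence proportional to $\nu$, and $\mu'=\mu$.

In particular $\nu GV\le U_*\,\mu(V)$. Under the moment hypothesis, (12) is therefore finite.

*Step 3: from $\nu$ to $\mu$.* Let $\hat Z$ be the switching diffusion with coefficients $(a,\hat b,\hat q)$, killed at rate $\hat k$. Let $\hat G$ be its Green kernel up to killing or explosion. We claim that

$$\hat Gf=U^{-1}G(Uf)\qquad(f\ge0). \tag{14}$$

In a fixed regime $i$, the process

$$\frac{U(X_t,i)}{U(X_0,i)}\exp\Big(-\int_0^t\frac{L_iU}U(X_s,i)\,ds\Big)$$

is the Girsanov density that changes $b$ into $\hat b$, up to the exit from any compact set. Also

$$\hat q_i+\hat k=q_i+k-L_iU/U.$$

Exhausting $\mathbb R^d$ by compact sets, we see that the killed transition kernels of the two processes before the first switch are conjugate by $U$. The switching rates are conjugate by definition. Summing over sequences of switches proves (14).

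Now repeat the following experiment until it produces an output.

1. Draw $z\sim\nu$, and continue with probability $U(z)/U_*$.
2. Simulate $\hat Z$ from $z$, using STEP and thinning, until it is killed at some state $z'$.
3. Output $z'$ with probability $1/(\hat k(z')U(z'))$, which is at most $1$.

By (14), the expected number of rings of $\hat Z$ in one experiment is

$$\nu G(UV)/U_*\le\mu(UV)<\infty.$$

Every call of STEP returns a ring, and the calls stop only at killing. So each simulated path is killed almost surely, and one experiment has finite expected cost.

The output of one experiment has the subprobability law

$$
\int\nu(dz)\,\frac{U(z)}{U_*}\,\hat G(z,dz')\,\frac{\hat k(z')}{\hat k(z')U(z')}=\frac{\tilde\mu(dz')}{U_*}.
$$

This is proportional to $\mu$ and has mass at least $1/(k_0U_*)$. The first output thus has law $\mu$. By Wald's identity, the total expected cost is finite. ∎

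**Proof of Corollary 5.** Rescale $w$ so that $\min_iw_i\ge1$. For $p>2$ sufficiently close to $2$, condition (1) shows that

$$W(x,i)=w_i(1+|x|^2)^{p/2}$$

satisfies $\mathcal LW\le-c_2W$ outside a ball, for some $c_2>0$. Put $U=W^{1-2/p}$. By concavity, $\mathcal LU\le-(1-2/p)c_2U$ outside that ball.

For large $K$ and $k_0$, condition (L) therefore holds, and $(\mathcal L-k)W\le-c_2W$ everywhere.

The functions $\nabla\log U$, $\hat q_{ij}$ and $\hat k$ are bounded. By (9), $\ell(x)=\ell_0/(1+|x|)$ is a scale as required in Theorem 4, provided $\ell_0$ is small.

Itô's formula gives $GW\le W/c_2$, so $\mu(W)<\infty$ by Step 2 above. Since $U\ell^{-2}\le CW$, Theorem 4 applies. ∎

**Relation to the condition in [1].** There the rates are of birth–death type, and the one-sided Lipschitz constants are ordered as $\alpha_1\le\dots\le\alpha_{|\mathcal S|}$. The one-sided Lipschitz bounds give the first inequality in (1).

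The comparison matrix $\bar Q$ has upward rates $\sup_xq_{i,i+1}(x)$ and downward rates $\inf_xq_{i+1,i}(x)$, and is irreducible. The spectral condition says that the Perron eigenvalue of $\bar Q+\operatorname{diag}(\alpha_i)$ is negative.

Let $w$ be the Perron vector. It is a normalized limit of $\mathbb E_i\exp\int_0^t\alpha_{\bar\Lambda_s}ds$, where $\bar\Lambda$ is the chain with generator $\bar Q$. By monotone coupling, $w_i$ is nondecreasing in $i$. Hence

$$\sum_{j\ne i}q_{ij}(x)(w_j-w_i)\le(\bar Qw)_i$$

for every $x$, which gives the second inequality in (1).
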